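\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\title[Positivity of shifted Littlewood-Richardson coefficients]
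{Deciding positivity of shifted Littlewood-Richardson coefficients \\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm that decides whether a shifted
Littlewood-Richardson coefficient is positive, in time polynomial in
the binary length of the three strict partitions. This answers a
question of Robichaux, Yadav and Yong. Semistandard decomposition
tableaux lead from the problem to ordinary Littlewood-Richardson
tableaux with exponentially many rows and columns, and we handle these
by minimizing a convex function of polynomially many variables. As a
consequence, we also decide in polynomial time which modules occur in
a tensor product of two irreducible polynomial $\gl(p|q)$-modules.
\end{abstract}

\maketitle

\section*{Introduction}

The Schur $P$-functions are indexed by strict partitions, and the
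integers defined by
$$P_\la P_\mu=\sum_\nu f^\nu_{\la,\mu}P_\nu$$
are the \emph{shifted Littlewood-Richardson coefficients}. Up to powers
of $2$, they are the tensor product multiplicities for polynomial
modules over the queer Lie superalgebra $\q(n)$. They are also the
Schubert structure constants of the maximal orthogonal Grassmannians
and, again up to powers of $2$, of the Lagrangian Grassmannians
\cite{Pra}. Combinatorial rules for them go back to Worley and
Stembridge \cite{Wor, St}. Such a rule describes a set to be counted,
but it does not tell us quickly whether that set is empty.

For the ordinary coefficients $c^\ga_{\al,\beta}$ there is a quick
test. By the saturation theorem of Knutson and Tao \cite{KT},
$c^\ga_{\al,\beta}>0$ exactly when a certain linear program is
feasible. Positivity can therefore be decided in polynomial time, with
the parts written in binary \cite{DM, MNS}. A network flow algorithm
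was given in \cite{BI}, and an equivariant extension in \cite{ARY}.

This argument breaks down for $f^\nu_{\la,\mu}$. Saturation fails
\cite[Remark 7.7]{RYY}, and the positive triples are not the lattice
points of a convex set, even when the numbers of parts are fixed
(Example~\ref{ex_nonconvex}). Purbhoo and Sottile \cite{PS}
characterized positivity by a recursive, and exponentially long, list
of inequalities. Robichaux, Yadav and Yong \cite[Problem 7.8]{RYY} asked
whether it can be decided in polynomial time. The best result we know
of in the literature is that of Pak and Robichaux \cite{PR}: a
randomized algorithm, which is polynomial when the parts are written in
unary. To match what is known for $c^\ga_{\al,\beta}$, two things remain
to be done:
\begin{enumerate}[(a)]
\item to remove the randomness,
\item to replace the dependence on $\nu_1$ by a dependence on
$\log\nu_1$.
\end{enumerate}
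We do both. Our main result (Theorem~\ref{th_main}) is that
\emph{the positivity of $f^\nu_{\la,\mu}$ can be decided
deterministically in time polynomial in the binary length of $\la$,
$\mu$ and $\nu$.} The number of parts is not assumed to be bounded.

We start from the work of Grantcharov, Jung, Kang, Kashiwara and Kim
\cite{GJKKK}. They realize the $\q(n)$-crystals on semistandard
decomposition tableaux, a variant of the tableaux of Serrano
\cite{Ser}, and they obtain $f^\nu_{\la,\mu}$ by counting lowest weight
vectors. Such a tableau is defined by a condition on hook subwords of
two adjacent rows. Let $\td\la$ be the partition obtained by gluing the
shifted diagram of $\la$ to its mirror image. We show that, after
doubling, the hook condition becomes a bound on the first row and the
first column of an ordinary rectification. Hence every lowest weight
vector gives an ordinary Littlewood-Richardson tableau. Together with a
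geometric converse, this yields
\begin{equation*}
f^\nu_{\la,\mu}>0\quad\Longleftrightarrow\quad
c^{\td\nu}_{\td\la,\td\mu}>0. \tag{$*$}
\end{equation*}
The implication from left to right also follows from work of Belkale
and Kumar (see \cite{BK} and \cite[Proposition 1.6]{BKR}). Doubling of
shifted tableaux goes back to Worley \cite{Wor}, and a comparison of
this kind for the Schur expansion of $P_\la$ is in \cite{Ng}. Our proof
of the converse follows the method of Schofield \cite{Sch}, Belkale
\cite{Bel}, and Purbhoo and Sottile \cite{PS}.

The equivalence $(*)$ does not solve (b), which is the main concern of
this paper. The partition $\td\nu$ has $\nu_1$ rows and $\nu_1+1$
columns, so the usual linear program has exponential size, and so does
the one for the conjugate partitions. What is small about $\td\nu$ is
its main diagonal. We cut a tableau of this shape into a \emph{head}
with few rows and a \emph{tail} with few columns. The head is described
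by a small linear program. The tail defines a convex function $\varphi$
of the data along the cut. Although $\varphi$ is defined by an
exponentially large program, we can evaluate it to within $1/D$ by
transposing the tail, in time polynomial in $D$. This modest accuracy
is enough, because a Horn inequality between integers that fails must
fail by at least $1$. In this way we decide the positivity of any
$c^\ga_{\al,\beta}$ in time polynomial in the binary length of the
\emph{Frobenius coordinates} of $\al$, $\beta$ and $\ga$
(Theorem~\ref{th_frobenius}).

Section 1 recalls the tableau rules and the Horn inequalities. In
Section 2 we prove $(*)$. Section 3 constructs the function $\varphi$
and shows how to evaluate it. The last section contains the algorithm
and its consequences.

\section{Littlewood-Richardson coefficients}

We write $\la,\mu,\nu$ for strict partitions and $\al,\beta,\ga$ for
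arbitrary partitions. The conjugate of $\al$ is $\al'$, and its number
of nonzero parts is $\ell(\al)$. Cells have matrix coordinates. For
jeu de taquin and rectification we refer to \cite{Ful1}.

\subsection{Semistandard decomposition tableaux}
The \emph{shifted diagram} of $\la$ is
$$S(\la)=\{(p,q)\,;\,p\le q\le\la_p+p-1\}.$$
It is an order ideal in $\{(p,q)\,;\,1\le p\le q\}$ for the
componentwise order. If $Q$ is a standard shifted tableau of shape
$\nu/\la$, we denote by $(p_k,q_k)$ the cell containing $k$, and we call
$p_1p_2\cdots$ the \emph{row word} of $Q$.

A \emph{hook word} decreases weakly and then increases strictly. A
\emph{semistandard decomposition tableau} is a filling of $S(\mu)$ with
rows $v_1,v_2,\ldots$ such that each $v_j$ is a hook subword of maximal
length in $v_{j+1}v_j$. By \cite{GJKKK}, those with entries at most $n$
form a $\q(n)$-crystal $\B(\mu)$. Its character is
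$P_\mu(x_1,\ldots,x_n)$ (cf.\ \cite{Ser}). The lowest weight vectors in
the components of type $\nu$ of $\B(\mu)\otimes\B(\la)$ correspond to
the standard shifted tableaux of shape $\nu/\la$ whose row word, after
reversal and the substitution $p\mapsto n+1-p$, is the reading word
$\cdots v_2v_1$ of an element of $\B(\mu)$. We restate this in terms of
the row word.

\begin{definition}
A \emph{ridge} is a word of the form
$p_1<\cdots<p_k\ge p_{k+1}\ge\cdots\ge p_t$ with $1\le k\le t$.
\end{definition}

A strictly increasing word followed by a weakly decreasing word is
always a ridge, whatever happens at the junction.

\begin{theorem}[{\cite[Sections 2.2 and 4.2]{GJKKK}}]\label{th_rule}
The coefficient $f^\nu_{\la,\mu}$ is the number of standard shifted
tableaux of shape $\nu/\la$ whose row word is a concatenation
$w_1\cdots w_{\ell(\mu)}$ such that
\begin{enumerate}[{\rm(i)}]
\item $w_j$ is a ridge of length $\mu_j$,
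\item $w_jw_{j+1}$ has no ridge subword longer than $\mu_j$, for
$j<\ell(\mu)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex_nonconvex}
For $\nu=(4,3,2,1)$, Poincar\'e duality shows that $f^\nu_{\la,\mu}>0$
exactly when the parts of $\la$ and $\mu$ are complementary in
$\{1,2,3,4\}$. Thus the pairs $((4,3),(2,1))$ and $((2,1),(4,3))$ give
positive coefficients, while their midpoint $((3,2),(3,2))$ does not.
\end{example}

\subsection{The Horn inequalities}
The \emph{position} of a subspace $W\subset\C^N$ with respect to a
complete flag $F$ is the set
$\{p\,;\,W\cap F_p\ne W\cap F_{p-1}\}$. A triple $(I_1,I_2,I_3)$ of
$r$-element subsets of $\{1,\ldots,N\}$ is \emph{feasible} if, for a
Zariski dense set of triples of flags, some subspace has these
positions. Equivalently, the three Schubert classes have nonzero
product.

\begin{theorem}[\cite{Kly, KT}; see \cite{Ful2}]\label{th_horn}
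Let $\al,\beta,\ga$ have at most $N$ parts, with
$|\ga|=|\al|+|\beta|$. Then $c^\ga_{\al,\beta}>0$ if and only if
\begin{equation}\label{eq_horn}
\sum_{p\in I_1}\al_p+\sum_{p\in I_2}\beta_p\le\sum_{p\in I_3}\ga_{N+1-p}
\end{equation}
for all feasible triples $(I_1,I_2,I_3)$.
\end{theorem}

\subsection{Row matrices and column matrices}
A \emph{real partition} is a weakly decreasing sequence of nonnegative
real numbers with finite support. The matrices below have nonnegative
real entries, are indexed by positive integers, and have finite
support. The \emph{mass} of a matrix is the sum of its entries.

\begin{definition}\hfill
\begin{enumerate}[{\rm(a)}]
\item A \emph{row matrix} with inner shape a real partition $\al$ is a
matrix $M$ such that, for all $i,k$,
\begin{align}
\al_i+\sum_{j<k}M_{ij}&\ge\al_{i+1}+\sum_{j\le k}M_{i+1,j},\label{R1}\\
\sum_{j<i}M_{jk}&\ge\sum_{j\le i}M_{j,k+1}.\label{R2}
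\end{align}
The real partitions $(\al_i+\sum_kM_{ik})_i$ and $(\sum_iM_{ik})_k$ are
its \emph{outer shape} and its \emph{content}.
\item A \emph{column matrix} with inner shape a partition $\al$ is a
matrix $Y$ such that, for all $s,l$,
\begin{align}
\al'_s+\sum_{j>l}Y_{sj}&\ge\al'_{s+1}+\sum_{j\ge l}Y_{s+1,j},\label{C1}\\
\sum_{j>s}Y_{jl}&\ge\sum_{j\ge s}Y_{j,l+1}.\label{C2}
\end{align}
\end{enumerate}
\end{definition}

A \emph{Littlewood-Richardson tableau}, or LR tableau, is a semistandard
skew tableau that gives a lattice word when its rows are read from right
to left, starting with the top row. A cell has \emph{rank} $l$ if it
holds the $l$-th occurrence of its letter in this word.

\begin{prop}\label{pro_picture}
Let $T$ range over the LR tableaux with inner shape $\al$.
\begin{enumerate}[{\rm(a)}]
\item Let $M_{ik}$ be the number of letters $k$ in row $i$. Then
$T\mapsto M$ is a bijection onto the integral row matrices with inner
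shape $\al$.
\item Let $Y_{sl}$ be the number of cells of rank $l$ in column $s$.
Then $T\mapsto Y$ is a bijection onto the integral column matrices with
inner shape $\al$. The sequences $(\al'_s+\sum_lY_{sl})_s$ and
$(\sum_sY_{sl})_l$ are the conjugates of the outer shape and the content
of $T$.
\item If a cell of rank $l$ lies in column $s$, then the $l$-th letter
$1$ lies in column $s$ or to its right.
\end{enumerate}
\end{prop}

\begin{proof}
This is a restatement of the theory of pictures \cite{Zel, FG, vL}. A
\emph{picture} is a bijection $\pi$ between two skew diagrams such that
$\pi$ and $\pi^{-1}$ carry the relation ``weakly above and weakly left
of'' into the relation ``weakly above and weakly right of''. Count the
cells of the source by their row and by the row of their image. This
identifies the pictures from $\ga/\al$ to $\beta/\tau$ with the integral
matrices that have the right margins and satisfy \eqref{R1} and
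\eqref{R2}, where $\tau_k$ and $\tau_{k+1}$ are added to the two sides
of \eqref{R2}. For $\tau=0$ these matrices are the LR tableaux, and
$\pi$ sends the cell with letter $k$ and rank $l$ to $(k,l)$. This gives
(a) and (c). A picture remains a picture when its source is transposed
and its target is reflected in an antidiagonal. The two inequalities for
the new picture are \eqref{C1} and \eqref{C2}, which gives (b).
\end{proof}

Let $\al^{[d]}$ be obtained by repeating each part of $\al$ $d$ times,
so that $(d\al)'=(\al')^{[d]}$. For a matrix $M$, divide the rows and
the columns into consecutive groups of $d$, and let $\overline M_{ik}$
be $1/d$ times the sum of the block $(i,k)$. The margins of
$\overline M$ are the block averages of the margins of $M$.

\begin{lemma}\label{le_average}
If $M$ is a row matrix with inner shape $\al^{[d]}$, then $\overline M$
is a row matrix with inner shape $\al$. If $Y$ is a column matrix with
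inner shape $d\al$, then $\overline Y$ is a column matrix with inner
shape $\al$.
\end{lemma}

\begin{proof}
Put $A_p(c)=\al^{[d]}_p+\sum_{j\le c}M_{pj}$. Inequality \eqref{R1} says
that $A_p(c-1)\ge A_{p+1}(c)$. Applying it $d$ times, we get
$A_p(d(k-1))\ge A_{p+d}(dk)$. The average over the $i$-th group of
indices $p$ is \eqref{R1} for $\overline M$. The other three
inequalities have the same form, after exchanging the two indices or
reversing the order of one of them.
\end{proof}

\section{Doubled diagrams}

\subsection{Doubling of lowest weight vectors}

\begin{definition}
The \emph{double} $\td\la$ of a strict partition $\la$ consists of the
cells $(q,p)$ and $(p,q+1)$ for $(p,q)\in S(\la)$. If $Q$ is a standard
shifted tableau of shape $\nu/\la$, its \emph{double} $\td Q$ has the
entry $2k-1$ in the cell $(q_k,p_k)$ and the entry $2k$ in the cell
$(p_k,q_k+1)$.
\end{definition}

The Frobenius coordinates of $\td\la$ are
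$(\la_1,\la_2,\ldots\,|\,\la_1-1,\la_2-1,\ldots)$, and $\td Q$ is a
standard tableau of shape $\td\nu/\td\la$. In the order of their
entries, the cells of $\td Q$ have
\begin{align*}
\text{rows}\quad& q_1,\ p_1,\ q_2,\ p_2,\ \ldots,\\
\text{columns}\quad& p_1,\ q_1+1,\ p_2,\ q_2+1,\ \ldots.
\end{align*}

\begin{example}
Let $\la=\mu=(3,1)$ and $\nu=(4,3,1)$. The two tableaux of
Theorem~\ref{th_rule} have row words $122\,3$ and $231\,2$. The double
of the first has shape $(5,5,4,2)/(4,3,1)$ and row sequence $41324233$.
It rectifies to the shape $(4,3,1)=\td\mu$.
\end{example}

We use two standard facts. First, if a standard skew tableau rectifies
to the shape $\sigma$, then $\sigma_1$ and $\sigma'_1$ are the maximal
lengths of weakly decreasing subsequences of its row sequence and of its
column sequence, respectively. Second, jeu de taquin does not change the
rectification of the subtableau formed by an interval of entries.

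\begin{lemma}\label{le_ridge}
Let $X$ be the subtableau of $Q$ formed by an interval of entries, and
let $t$ be the maximal length of a ridge subword of its row word. Let
$\sigma$ be the shape of the rectification of $\td X$.
\begin{enumerate}[{\rm(a)}]
\item We have $\sigma_1\le t+1$ and $\sigma'_1\le t$.
\item If the row word of $X$ is a ridge, then $\sigma=(t+1,1^{t-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k<l$, we cannot have both $p_l\le p_k$ and $q_l\le q_k$. Since
$p_l\le q_l$ and $p_k\le q_k$, this gives
$$q_l>p_k,\qquad\text{and}\qquad q_l\le q_k\ \Longrightarrow\ p_l>p_k.$$
So a weakly decreasing subsequence of either sequence consists of some
terms of type $q$, followed by some terms of type $p$. The cells of $X$
that give the first terms have strictly increasing rows, and those that
give the last terms have weakly decreasing rows. Hence the rows of all
these cells form a ridge, and there are at most $t$ of them. In the row
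sequence at most one cell contributes two terms. In the column sequence
none does, since $p_k<q_k+1$.

(b) Number the cells of $X$ from $1$ to $t$, with
$p_1<\cdots<p_k\ge\cdots\ge p_t$. For $j<k$ we have $q_{j+1}\le q_j$, for
otherwise the entry in the cell $(p_j,q_{j+1})$ would lie between two
consecutive entries. Therefore
\begin{gather*}
q_1\ge\cdots\ge q_k\ge p_k\ge\cdots\ge p_t,\\
q_1+1\ge\cdots\ge q_k+1\ge p_{k+1}\ge\cdots\ge p_t.
\end{gather*}
Thus $\sigma_1\ge t+1$ and $\sigma'_1\ge t$, while $|\sigma|=2t$.
\end{proof}

\begin{prop}\label{pro_double}
For all strict partitions,
$f^\nu_{\la,\mu}\le c^{\td\nu}_{\td\la,\td\mu}$.
\end{prop}

\begin{proof}
Let $Q$ be one of the tableaux of Theorem~\ref{th_rule}, and let $S$ be
the rectification of $\td Q$. Let $S_j$ be the part of $S$ that comes
from $w_j$. We show by induction that $S_j$ fills the hook of $\td\mu$
with corner $(j,j)$. This hook has $\mu_j+1$ cells in row $j$ and
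$\mu_j$ cells in column $j$. For $j=1$ the claim is
Lemma~\ref{le_ridge}~(b).

Assume it for $S_1,\ldots,S_j$. If a cell of $S_{j+1}$ were in one of the
first $j$ rows, then it would give, with the cells of $S_j$ in row $j$,
a weakly decreasing subsequence of length $\mu_j+2$ in the row sequence
of $S_j\cup S_{j+1}$. This contradicts Lemma~\ref{le_ridge}~(a) and
condition (ii) of Theorem~\ref{th_rule}. In the same way, no cell of
$S_{j+1}$ is in the first $j$ columns. Hence $S_{j+1}$ is a translate of
a tableau of straight shape, so it is its own rectification.
Lemma~\ref{le_ridge}~(b) now gives the claim for $j+1$.

Every initial segment of a ridge is a ridge. So each pair of entries
$2k-1,2k$ of $S_j$ after the first pair adds one cell to the row and one
cell to the column of the hook. The entry $2k$ is the one in the row,
because it is weakly above $2k-1$ in $\td Q$, and hence in $S$. Thus $S$
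depends only on $\mu$. The map $Q\mapsto\td Q$ is injective, and exactly
$c^{\td\nu}_{\td\la,\td\mu}$ standard tableaux of shape $\td\nu/\td\la$
rectify to $S$.
\end{proof}

\subsection{The converse}
Let $V=\C^N$, and regard $S^2V$ as the space of symmetric tensors. For a
complete flag $F$ with adapted basis $e_1,\ldots,e_N$ and a strict
partition $\la$ with $\la_1\le N$, set
$$T_\la(F)=\operatorname{span}\{e_p\otimes e_q+e_q\otimes e_p\,;\,
(p,q)\in S(\la)\}.$$
This space does not depend on the adapted basis, since $S(\la)$ is an
order ideal. Let $\nu^\vee$ be the strict partition whose parts are the
elements of $\{1,\ldots,N\}$ that are not parts of $\nu$.

The cotangent space of the Lagrangian Grassmannian $LG(N,2N)$ at a point
$V$ is $S^2V$. The spaces $T_\la(F)$ are the conormal spaces of the
translates through $V$ of the Schubert cell indexed by $\la$. The
intersection number of the classes $\la$, $\mu$, $\nu^\vee$ is a power of
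$2$ times $f^\nu_{\la,\mu}$ \cite{Pra}, and a point of transversal
intersection makes it positive. This is the following criterion.

\begin{prop}[see \cite{PS, BK}]\label{pro_tangent}
Let $\la,\mu,\nu$ have parts at most $N$, with $|\nu|=|\la|+|\mu|$. If
the sum $T_\la(F^1)+T_\mu(F^2)+T_{\nu^\vee}(F^3)$ is direct for some
flags, then $f^\nu_{\la,\mu}>0$.
\end{prop}

The part $\td\la_p$ is the number of times that $p$ occurs as a
coordinate of a cell of $S(\la)$, the cell $(p,p)$ being counted twice.
The diagram $S(\nu^\vee)$ is the image of the complement of $S(\nu)$ in
the staircase under $(p,q)\mapsto(N+1-q,N+1-p)$. Hence
\begin{equation}\label{eq_complement}
(\td{\nu^\vee})_p=N+1-\td\nu_{N+1-p}.
\end{equation}

\begin{lemma}\label{le_obstruction}
Let $\la^1,\la^2,\la^3$ be strict partitions with parts at most $N$.
Suppose that the sum of the spaces $T_{\la^j}(F^j)$ is not direct for
any triple of flags. Then there are $r\ge1$ and a feasible triple of
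$r$-element sets $I_1,I_2,I_3$ such that
\begin{equation}\label{eq_violation}
\sum_{j=1}^3\sum_{p\in I_j}(\td{\la^j})_p>r(N+1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A minimal subspace.}
Let $W\subset V$ be a subspace of dimension $r$, and put $U=V/W$. Let
$\mathcal F(W,\mathbf I)$ be the variety of triples of flags for which
$W$ has the positions $\mathbf I=(I_1,I_2,I_3)$. It is a product of three
orbits of the stabilizer of $W$, so it is irreducible. For each $j$,
take a basis adapted to $F^j$ with $e_p\in W$ for $p\in I_j$. Let
$T^j_W=T_{\la^j}(F^j)\cap S^2W$. It is spanned by the basis tensors of
$T_{\la^j}(F^j)$ with $p,q\in I_j$. Let $T^j_{W,U}\subset W\otimes U$ be
spanned by the tensors $e_p\otimes\bar e_q$ such that $p\in I_j$,
$q\notin I_j$, and $(p,q)$ or $(q,p)$ is in $S(\la^j)$. Both spaces
depend only on $I_j$ and on the flags induced on $W$ and $U$. Moreover,
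\begin{equation}\label{eq_weight}
2\dim T^j_W+\dim T^j_{W,U}=\sum_{p\in I_j}(\td{\la^j})_p.
\end{equation}
Consider the summation maps
$$\Sigma_W\colon\bigoplus_jT^j_W\to S^2W,\qquad
\Sigma_{W,U}\colon\bigoplus_jT^j_{W,U}\to W\otimes U.$$
Call $\mathbf I$ \emph{obstructed} if $\Sigma_W$ has a nonzero kernel at
every point of $\mathcal F(W,\mathbf I)$. The triple with $r=N$ is
feasible and obstructed. Fix a feasible obstructed triple with $r$
minimal.

Let $H_j\subset\Hom(W,U)$ consist of the maps that send $W\cap F^j_p$
into $(F^j_p+W)/W$ for all $p$. This is the tangent space at $W$ of the
$j$-th Schubert cell. Let $O\subset\mathcal F(W,\mathbf I)$ be the set
on which $\Sigma_W$ has its maximal rank and the map
\begin{equation}\label{eq_transversal}
\Hom(W,U)\to\bigoplus_j\Hom(W,U)/H_j
\end{equation}
is surjective. By feasibility and Kleiman's transversality theorem, $O$
is a nonempty open set, and $\GL(V)\cdot O$ is dense in the variety of
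all triples of flags.

It suffices to find a point of $O$ at which $\Sigma_W$ and
$\Sigma_{W,U}$ are both surjective. Indeed, since $\Sigma_W$ is not
injective, we then have $\sum_j\dim T^j_W>r(r+1)/2$ and
$\sum_j\dim T^j_{W,U}\ge r(N-r)$. Now \eqref{eq_violation} follows from
\eqref{eq_weight}.

\smallskip
\emph{Step 2: The support of the kernel.}
At a point of $O$, let $\omega$ be a linear form on $S^2W$ that vanishes
on the image of $\Sigma_W$, or a linear form on $W\otimes U$ that
vanishes on the image of $\Sigma_{W,U}$. View it as a linear map from
$W$ to $W^*$ or to $U^*$, and let $Z\subset W$ be the kernel of this
map. We claim that every $(s_1,s_2,s_3)\in\ker\Sigma_W$ has
$s_j\in S^2Z$ for all $j$. Fix $j$.

In the first case, take $\xi\in\operatorname{End}(W)$, extend it to $V$,
and replace $F^j$ by $e^{t\xi}F^j$. The rank of $\Sigma_W$ is constant
for small $t$. So there are holomorphic curves $s_i(t)$ in the original
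spaces $T^i_W$, with $s_i(0)=s_i$ and
$$e^{t\xi}s_j(t)+\sum_{i\ne j}s_i(t)=0.$$
Differentiating at $0$ and applying $\omega$, we get
$\omega(\xi\cdot s_j)=0$. As $\xi$ is arbitrary and $\omega$ and $s_j$
are symmetric, the contraction of $s_j$ with $\omega$ is zero. Hence
$s_j\in Z\otimes W$.

In the second case, note that $(1\otimes\xi)s_i\in T^i_{W,U}$ for
$\xi\in H_i$, because $S(\la^i)$ is an order ideal. Given
$\xi_0\in\Hom(W,U)$, the surjectivity of \eqref{eq_transversal} provides
$\xi$ with $\xi-\xi_0\in H_j$ and $\xi\in H_i$ for $i\ne j$. Then
$$0=\omega\bigl((1\otimes\xi)(s_1+s_2+s_3)\bigr)
=\omega\bigl((1\otimes\xi_0)s_j\bigr).$$
As $\xi_0$ is arbitrary, again $s_j\in Z\otimes W$. In both cases
$s_j\in S^2Z$ by symmetry.

\smallskip
\emph{Step 3: Descent.}
Suppose that at every point $F\in O$ one of the two maps is not
surjective. Choose a nonzero $\omega$ as in Step 2, so that
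$Z\subsetneq W$. The connected group
$$G=\{g\in\GL(V)\,;\,(g-1)V\subset Z\}$$
preserves $Z$ and $W$ and fixes $\omega$. Moving the three flags by
$g\in G^3$ therefore preserves the positions of $Z$ and $W$, and
$\omega$ still vanishes on the relevant image. For $g$ in a dense open
subset of $G^3$ we have $gF\in O$, and Step 2 shows that $\Sigma_Z$ has
a nonzero kernel at $gF$. The flags induced on $Z$ by these points are
dense among all triples of flags on $Z$. Having a nonzero kernel is a
closed condition, so the triple of positions of $Z$ is obstructed.

Thus every triple of flags in the dense set $\GL(V)\cdot O$ admits a
subspace of dimension less than $r$ in obstructed position. There are
finitely many triples of positions, so one of them occurs on a dense
set and is feasible. This contradicts the minimality of $r$.
\end{proof}

\begin{theorem}\label{th_double}
For all strict partitions, $f^\nu_{\la,\mu}>0$ if and only if
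$c^{\td\nu}_{\td\la,\td\mu}>0$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{pro_double}. For the other, let
$c^{\td\nu}_{\td\la,\td\mu}>0$. Then $\la,\mu\subseteq\nu$ and
$|\nu|=|\la|+|\mu|$, and the three doubles have at most $N=\nu_1$ parts.
If $f^\nu_{\la,\mu}=0$, then Proposition~\ref{pro_tangent} allows us to
apply Lemma~\ref{le_obstruction} to $(\la,\mu,\nu^\vee)$. By
\eqref{eq_complement}, inequality \eqref{eq_violation} says that
\eqref{eq_horn} fails for $(\td\la,\td\mu,\td\nu)$. This contradicts
Theorem~\ref{th_horn}.
\end{proof}

\section{Cutting a Littlewood-Richardson tableau}

\subsection{The tail}
Fix partitions $\theta$ and $\zeta$ whose parts are at most $n$. They
may have a very large number of parts.

\begin{definition}
Let $\ka\subseteq\theta$ be a real partition, and let $b=(b_i)_{i\ge1}$
be an eventually constant sequence of nonnegative real numbers. We
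denote by $\Phi(\ka,b)$ the maximal mass of a row matrix $M$ with inner
shape $\ka$, outer shape contained in $\theta$ and content contained in
$\zeta$, such that
\begin{equation}\label{eq_flag}
\sum_{j\le i}M_{j1}\le b_i\quad\text{for all }i.
\end{equation}
\end{definition}

The zero matrix is admissible, and the constraints are jointly linear in
$(M,\ka,b)$. Hence $\Phi$ is concave, and it is weakly increasing in
$b$. Multiplying $\theta,\zeta,\ka,b$ by a positive integer multiplies
$\Phi$ by the same integer. For rational data, the maximum is attained
at a rational matrix. We write $b+t$ for the sequence $(b_i+t)_i$.

\begin{lemma}\label{le_lipschitz}
Let $\ka,\ka^\circ\subseteq\theta$ and $b$ be rational, and put
$e=\|\ka-\ka^\circ\|_1$. Then
$$\Phi(\ka^\circ,b+e)\ge\Phi(\ka,b)-e.$$
\end{lemma}

\begin{proof}
After scaling, we may assume that the data are integral and that an
optimal matrix comes from an LR tableau $T$. We pass from $\ka$ to
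$\ka^\circ$ in $e$ steps, each of which removes or adds one cell inside
$\theta$. It is enough to follow each step by a change of $T$ that loses
at most one cell, does not enlarge the content, keeps the outer shape
inside $\theta$, and increases each left side of \eqref{eq_flag} by at
most $1$.

If a cell is removed from the inner shape, we perform a jeu de taquin
slide into it. The result is an LR tableau with the same content and a
smaller outer shape. For each $i$, at most one entry moves from row
$i+1$ to row $i$.

Suppose that a cell is added to the inner shape. If it is not a cell of
$T$, we keep $T$. Otherwise we delete it from $T$. Let $j$ be its
letter. The lattice condition can now fail only for the pair $(j,j+1)$,
only after the deleted position, and by at most $1$. If it fails, we
change into $j$ the letter $j+1$ at which it first fails. This is the
Kashiwara operator $\tilde e_j$, so the tableau stays semistandard. From
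that position on, the number of letters $j$ in a prefix has its original
value, and the number of letters $j+1$ is one less than originally. So
only the pair $(j+1,j+2)$ can now fail, and we repeat the procedure. We
end with an LR tableau in which no prefix contains any letter more often
than the corresponding prefix of $T$ did.
\end{proof}

The next proposition replaces the rows of the tail by its columns.

\begin{prop}\label{pro_transpose}
Assume that $\ka$ and $b$ are integral. Then $\Phi(\ka,b)$ is the
maximal mass of a column matrix $Y$ with inner shape $\ka$ such that
\begin{enumerate}[{\rm(i)}]
\item $\ka'_s+\sum_lY_{sl}\le\theta'_s$ and $\sum_sY_{sl}\le\zeta'_l$
for all $s,l$,
\item $Y_{sl}=0$ whenever $s>\ka_i$ and $l>b_i$ for some $i$.
\end{enumerate}
By {\rm(i)}, this is a linear program in at most $n^2$ variables.
\end{prop}

\begin{proof}
Let $M$ be a rational row matrix of mass $\Phi(\ka,b)$ as in the
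definition, and choose $d$ such that $dM$ is integral. Then $dM$ comes
from an LR tableau with inner shape $d\ka$. Let $Y$ be its column
matrix. Suppose that a cell of rank $l$ lies in a column $s>d\ka_i$. By
Proposition~\ref{pro_picture}~(c), the $l$-th letter $1$ also lies to
the right of column $d\ka_i$. A letter $1$ is at the top of its column,
so this letter is in one of the first $i$ rows. Hence $l\le db_i$ by
\eqref{eq_flag}. It follows from Lemma~\ref{le_average} that
$\overline Y$ is a column matrix with inner shape $\ka$ that satisfies
(i) and (ii). It has the same mass as $M$.

Conversely, let $Y$ be an optimal rational column matrix, and choose $d$
such that $dY$ is integral. By Proposition~\ref{pro_picture}~(b), $dY$
comes from an LR tableau with inner shape $\ka^{[d]}$, outer shape
contained in $\theta^{[d]}$ and content contained in $\zeta^{[d]}$. Let
$M$ be its row matrix. The cells in the first $di$ rows lie to the right
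of column $\ka_i$, so by (ii) they have rank at most $b_i$. Therefore at
most $db_i$ of them hold one of the letters $1,\ldots,d$. This is
\eqref{eq_flag} for $\overline M$. By Lemma~\ref{le_average},
$\overline M$ is admissible in the definition of $\Phi(\ka,b)$, and it
has the same mass as $Y$.
\end{proof}

\subsection{The head}\label{sec_head}
Let $\al,\beta\subseteq\ga$ be nonempty partitions with
$|\ga|=|\al|+|\beta|$, given by their Frobenius coordinates in binary.
Let $n$ be the number of diagonal cells of $\ga$, and put $m=n+1$. All
three partitions have parts at most $n$ from row $m$ on. Any single row
length or column length can be computed in polynomial time. So can the
corners, of which each partition has at most $2n$. We apply the previous
subsection to
$$\theta=(\ga_{m+1},\ga_{m+2},\ldots),\qquad
\zeta=(\beta_{m+1},\beta_{m+2},\ldots).$$
When a sequence indexed by $i>m$ is substituted into $\Phi$, its indices
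are understood to be shifted by $m$.

For $i>m$, put $u_i=\min(\ga_i,\al_{i-m})$. This sequence is weakly
decreasing, and $\al_i\le u_i\le n$. Let
$$R=\{i>m\,;\,\al_i<u_i\},\qquad\rho=|R|.$$
Each element of $R$ is at most $m$ rows below a corner of $\al$. Thus
$\rho\le2nm$, and $R$ can be listed in polynomial time.

\begin{definition}
Given $x=(\ka_i,y_i)_{i\in R}\in\R^{2\rho}$, put $\ka_i=\al_i$ for the
remaining $i>m$, and
$$b_i=\beta_m-\sum_{j\in R,\ j\ge i}y_j\qquad(i>m).$$
Let $\Omega$ be the polytope of all $x$ such that $(\ka_i)_{i>m}$ is
weakly decreasing, and $\al_i\le\ka_i\le u_i$ and $|y_i|\le n$ for
$i\in R$. For $x\in\Omega$, we define
\begin{equation}\label{eq_phi}
\varphi(x)=\min\bigl\{t+|\zeta|-\Phi(\ka,b+t)\,;\,
t\ge0,\ b+t\ge0\bigr\}.
\end{equation}
\end{definition}

\begin{lemma}\label{le_phi}\hfill
\begin{enumerate}[{\rm(a)}]
\item The function $\varphi$ is nonnegative and convex, and
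$|\varphi(x)-\varphi(x^\circ)|\le2\|x-x^\circ\|_1$.
\item At a rational point $x\in\Omega$, it can be computed to within
$\eta$ in time polynomial in $1/\eta$ and in the binary lengths of $x$
and of the input.
\item The polytope $\Omega$ contains a ball of radius $1/(2\rho+2)$
about an explicit rational point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $\Phi\le|\zeta|$. The function $\varphi$ is the value of a
finite linear program whose constraints are jointly linear in $x$ and in
the variables. So it is convex and piecewise linear, and it suffices to
prove the estimate at rational points. If $t$ is optimal for $x$, we use
$t+\|x-x^\circ\|_1$ for $x^\circ$ and apply Lemma~\ref{le_lipschitz}.

(b) Choose an integer $D\ge(4\rho+1)/\eta$, and round the coordinates of
$x$ down to multiples of $1/D$. The new point is in $\Omega$, and
$\varphi$ changes by at most $4\rho/D$. In \eqref{eq_phi} we may assume
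that $t\le(\rho+1)n$, since at this value $b+t\ge n\ge\zeta_1$ and
\eqref{eq_flag} is redundant. Restricting $t$ to multiples of $1/D$
costs at most $1/D$. For each of these values of $t$, we multiply all
the data of $\Phi(\ka,b+t)$ by $D$ and apply
Proposition~\ref{pro_transpose}. This gives a linear program in at most
$(Dn)^2$ variables. The pair $(\ka_i,b_i)$ changes only next to elements
of $R$ and corners of $\al$. So the column lengths in (i) and the zero
pattern in (ii) can be found in polynomial time.

(c) Take $y=0$, and $\ka_i=\al_i+1-j/(\rho+1)$ when $i$ is the $j$-th
smallest element of $R$. The inequality $\ka_i\ge\ka_{i+1}$ follows from
the bounds $\al\le\ka\le u$ unless both $i$ and $i+1$ are in $R$. All
the other inequalities of $\Omega$ hold at this point with slack at
least $1/(\rho+1)$.
\end{proof}

\begin{definition}
A \emph{head} is a nonnegative matrix $(M_{ik})_{i\ge1,\,1\le k\le m}$
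whose rows outside $\{1,\ldots,m\}\cup R$ are zero, which satisfies
\eqref{R1} for $k\le m$ and \eqref{R2} for $k<m$, and such that
$$\sum_iM_{ik}=\beta_k,\qquad
\al_i+\sum_kM_{ik}\ \begin{cases}=\ga_i&\text{if }i\le m,\\
\le u_i&\text{if }i\in R.\end{cases}$$
Its \emph{boundary} is the point of $\Omega$ with
$\ka_i=\al_i+\sum_kM_{ik}$ and $y_i=M_{im}$. We denote by $\mathcal P$
the set of boundaries of heads.
\end{definition}

We need \eqref{R1} only when $i+1$ belongs to $\{1,\ldots,m\}\cup R$,
and \eqref{R2} only when $i$ does, since the other instances follow. So
$\mathcal P$ is an affine image of a polytope with an explicit
description of polynomial size. Note that the boundary of a head
satisfies $b_i=\sum_{j<i}M_{jm}$.

We can now show that the minimum of $\varphi$ on $\mathcal P$ detects
positivity, with a gap.

\begin{theorem}\label{th_gap}\hfill
\begin{enumerate}[{\rm(a)}]
\item If $c^\ga_{\al,\beta}>0$, then $\varphi$ vanishes at some point of
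$\mathcal P$.
\item If $c^\ga_{\al,\beta}=0$, then $\varphi\ge1/m$ on $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M$ be the row matrix of an LR tableau of shape $\ga/\al$ and
content $\beta$. The first $m$ rows contain no letter greater than $m$.
For $i>m$, applying \eqref{R1} $m$ times gives
$\al_i+\sum_{k\le m}M_{ik}\le\al_{i-m}$. Hence the first $m$ columns of
$M$ form a head. Let $x$ be its boundary. The entries with $i,k>m$ form
a row matrix with inner shape $\ka$, outer shape $\theta$ and content
$\zeta$. For this matrix, \eqref{eq_flag} is the case $k=m$ of
\eqref{R2} for $M$. Taking $t=0$, we get $\varphi(x)=0$.

(b) Suppose that $\varphi<1/m$ somewhere on $\mathcal P$. The minimum is
the value of a rational linear program. So there are a rational head, a
rational $t\ge0$, and a rational row matrix admissible for
$\Phi(\ka,b+t)$ of mass $|\zeta|-\delta$, with $t+\delta<1/m$. Form a
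matrix $M$ by placing the head in the columns $k\le m$ and the second
matrix in the positions $i,k>m$. Then add $t$ to $M_{11},\ldots,M_{mm}$.

We check that $M$ is a row matrix with inner shape $\al$. In \eqref{R1}
for $k\le m$ and in \eqref{R2} for $k<m$, the left side gains $t$
whenever the right side does. In \eqref{R1} for $k>m\ge i$, the left
side is $\ga_i+t$ and the right side is at most $\ga_{i+1}+t$. In
\eqref{R2} for $k\ge m\ge i$, the right side is zero. For $k=m<i$,
\eqref{R2} is \eqref{eq_flag} with the bound $b+t$. The cases $i,k>m$
are inequalities of the second matrix.

Let $\beta^\circ$ and $\ga^\circ$ be the content and the outer shape of
$M$. Then
$$\sum_p\max(\beta_p-\beta^\circ_p,0)=\delta,\qquad
\sum_p\max(\ga^\circ_p-\ga_p,0)\le mt.$$
An integral multiple of $M$ comes from an LR tableau, so
$(\al,\beta^\circ,\ga^\circ)$ satisfies all the inequalities
\eqref{eq_horn}, for any $N\ge\max(m,\ell(\ga))$. Therefore
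$(\al,\beta,\ga)$ satisfies each of them up to an error of at most
$\delta+mt<1$. Both sides are integers, so the inequalities hold
exactly. Theorem~\ref{th_horn} gives $c^\ga_{\al,\beta}>0$.
\end{proof}

\section{The algorithm}

\subsection{Minimization from approximate values}
It is classical that a convex function can be minimized using only its
values \cite{NY, GLS}. We need a deterministic version in which the
values are known only to inverse polynomial accuracy, so we include a
proof. In this subsection $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{le_minimize}
Let $\Omega\subset\R^d$ be a convex set of diameter at most $\Delta$
that contains the ball of radius $r$ about a given rational point $z$.
Let $\mathcal P\subset\Omega$ be a nonempty affine image of an
explicitly given rational polytope. Let $\varphi\colon\Omega\to\R$ be
convex and $L$-Lipschitz, and suppose that at rational points it can be
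computed to within $\eta$ in time polynomial in $1/\eta$ and the size of
the data. Then $\min_{\mathcal P}\varphi$ can be computed to within
$6\eps$, deterministically, in time polynomial in $L$, $\Delta$, $1/r$,
$1/\eps$ and the size of the data.
\end{lemma}

\begin{proof}
We may assume that $d,L,\Delta,1/r,1/\eps$ are positive integers. Put
$\sigma=\eps/(L\Delta)$ and
$\mathcal P^\circ=(1-\sigma)\mathcal P+\sigma z$. The minima of
$\varphi$ on $\mathcal P$ and on $\mathcal P^\circ$ differ by at most
$\eps$, and $\Omega$ contains the ball of radius $\sigma r$ about every
point of $\mathcal P^\circ$. Set
$$A=\max\Bigl(\frac{4L}{\sigma r},\frac{4L^2}{\eps}\Bigr),\qquad
\tau=\min\Bigl(\frac{\sigma r}{2},\frac{\eps}{dA\Delta}\Bigr),\qquad
\eta=\frac{\eps\tau}{10d\Delta}.$$

\emph{Step 1: Approximate subgradients.}
Given a rational $x\in\mathcal P^\circ$, we compute $v\in A\tau\Z^d$
with $|v|\le2L$ such that
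\begin{equation}\label{eq_subgradient}
\varphi(w)\ge\varphi(x)+\langle v,w-x\rangle-2\eps
\qquad\text{for all }w\in\mathcal P^\circ.
\end{equation}
Let $\psi(y)=\varphi(y)-\frac A2|y-x|^2$, and evaluate it to within
$\eta$. Start at $y=x$. As long as a step $y\mapsto y\pm\tau e_i$ in a
coordinate direction increases the computed value by more than $3\eta$,
take such a step. Each step increases $\psi$ by more than $\eta$. The
inequality $\psi(y)\ge\psi(x)$ implies $|y-x|\le2L/A\le\sigma r/2$, so
all evaluations take place in $\Omega$. Since
$\psi\le\psi(x)+L^2/(2A)$, we stop after at most $L^2/(2A\eta)$ steps.

At the final point, $\psi(y\pm\tau e_i)\le\psi(y)+5\eta$ for all $i$.
Put $v=A(y-x)$, and let $g$ be any subgradient of $\varphi$ at $y$. Then
$|g|\le L$ and
$$\pm\tau g_i\le\varphi(y\pm\tau e_i)-\varphi(y)
\le\pm\tau v_i+5\eta+\tfrac12A\tau^2.$$
Hence $|g-v|\le d(5\eta/\tau+A\tau/2)\le\eps/\Delta$. It follows that
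\begin{align*}
\varphi(w)&\ge\varphi(y)+\langle g,w-y\rangle\\
&\ge\varphi(x)+\langle v,w-x\rangle-2L|y-x|-\Delta|g-v|,
\end{align*}
and each of the last two terms is at most $\eps$ in absolute value. This
proves \eqref{eq_subgradient}.

\smallskip
\emph{Step 2: Dual averaging.}
Put $h=\eps/(4L^2)$ and $J=2L^2\Delta^2/\eps^2$. For $j=1,\ldots,J$, let
$x_j$ be the point of $\mathcal P^\circ$ that minimizes
$$\langle v_1+\cdots+v_{j-1},x\rangle+\frac1{2h}|x-z|^2,$$
and let $v_j$ be the vector given by Step 1 at $x_j$. Each $x_j$ solves
a convex quadratic program, so it can be found exactly in polynomial
time \cite{KTK}. The $v_j$ are bounded and lie in a fixed lattice, so
these programs have polynomial size. The standard estimate for this
iteration \cite{Nes} gives
$$\sum_{j=1}^J\langle v_j,x_j-w\rangle\le\frac{\Delta^2}{2h}
+h\sum_{j=1}^J|v_j|^2\le2\eps J$$
for all $w\in\mathcal P^\circ$. By \eqref{eq_subgradient},
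$\min_j\varphi(x_j)$ exceeds $\min_{\mathcal P^\circ}\varphi$ by at most
$4\eps$. We compute it to within $\eps$ and return the result.
\end{proof}

\subsection{Deciding positivity}

\begin{theorem}\label{th_frobenius}
Given the Frobenius coordinates of partitions $\al,\beta,\ga$ in binary,
one can decide in deterministic polynomial time whether
$c^\ga_{\al,\beta}>0$.
\end{theorem}

\begin{proof}
The coefficient is zero unless $\al,\beta\subseteq\ga$ and
$|\ga|=|\al|+|\beta|$. These conditions can be read from the Frobenius
coordinates, and they are sufficient if $\al$ or $\beta$ is empty. So we
may assume that we are in the setting of Section~\ref{sec_head}.

We test by linear programming whether a head exists. If none does, then
$c^\ga_{\al,\beta}=0$ by Theorem~\ref{th_gap}~(a). Otherwise we compute
$\min_{\mathcal P}\varphi$ to within $1/(3m)$. If $\rho=0$, this is a
single evaluation of $\varphi$. If $\rho>0$, Lemma~\ref{le_phi} allows
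us to apply Lemma~\ref{le_minimize} with
$$d=2\rho,\quad L=4\rho,\quad\Delta=4n\rho,\quad
r=\frac1{2\rho+2},\quad\eps=\frac1{18m}.$$
The numbers $d$, $L$, $\Delta$, $1/r$, $1/\eps$ are bounded by a
polynomial in $n$, and $n$ is at most the length of the input. By
Theorem~\ref{th_gap}, we have $c^\ga_{\al,\beta}>0$ exactly when the
computed value is less than $1/(2m)$.
\end{proof}

Our main theorem follows.

\begin{theorem}\label{th_main}
Given the parts of strict partitions $\la,\mu,\nu$ in binary, one can
decide in deterministic polynomial time whether $f^\nu_{\la,\mu}>0$.
\end{theorem}

\begin{proof}
The Frobenius coordinates of $\td\la$ are the numbers $\la_i$ and
$\la_i-1$, and likewise for $\td\mu$ and $\td\nu$. Apply
Theorem~\ref{th_double} and Theorem~\ref{th_frobenius}.
\end{proof}

\begin{corollary}
Each of the following can be decided in deterministic polynomial time,
when the parts of partitions and the coordinates of highest weights are
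written in binary:
\begin{enumerate}[{\rm(a)}]
\item whether $\B(\nu)$ occurs in the $\q(n)$-crystal
$\B(\la)\otimes\B(\mu)$,
\item whether a Schubert structure constant of a Lagrangian or maximal
orthogonal Grassmannian is nonzero,
\item whether the Schur function $s_\al$ occurs in $P_\la$,
\item whether an irreducible polynomial $\gl(p|q)$-module occurs in the
tensor product of two others, where $p$ and $q$ are part of the input.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) restate Theorem~\ref{th_main}, by \cite{GJKKK} and
\cite{Pra}. The coefficient in (c) is $f^{\al+\delta}_{\delta,\la}$ with
$\delta=(\ell(\al),\ldots,2,1)$ \cite{St}. The modules in (d) are
indexed by the partitions $\al$ with $\al_{p+1}\le q$, and their tensor
product multiplicities are the numbers $c^\ga_{\al,\beta}$ \cite{BR}.
The highest weight consists of $\al_1,\ldots,\al_p$ and the numbers
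$\max(\al'_s-p,0)$ for $s\le q$. These give the Frobenius coordinates of
$\al$ in polynomial time, so Theorem~\ref{th_frobenius} applies.
\end{proof}

\begin{remark}
We have made no attempt to lower the degree of the running time, which
is large. The algorithm decides whether a lowest weight vector of a
given weight exists, but it does not construct one. It also says nothing
about the equivariant structure constants studied in \cite{RYY}, apart
from those of degree zero.
\end{remark}

\end{document}
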